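\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\Sym}{\mathrm{Sym}(N,\R)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\re}{Re}

\title[The average topology of two quadrics]{Level crossings, involutions and the average topology of one or two quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X_\R\subset\RP^n$ be cut out by one or two independent Weyl distributed quadratic forms, and let $b(X_\R)$ be its total Betti number modulo two. We give a short proof of Lerario's theorem that $\E b(X_\R)/n\to1$, in the form
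$$\E\,|b(X_\R)-(n+1)|\leq 2+\sqrt{2\pi(n+1)}\qquad\text{for every } n\geq1.$$
The topology is handled by the inequalities of Smith and Morse--Bott. The probability reduces to the fact that a trigonometric polynomial of degree two has at most four zeros.
\end{abstract}

\maketitle

\section{Introduction}

Consider a real algebraic set $X_\R\subset\RP^n$ and the set $X_\C\subset\CP^n$ with the same equations. Write $b$ for the sum of the Betti numbers; coefficients are in $\Z_2$ throughout. For generic equations of given degrees $b(X_\C)$ is constant, while $b(X_\R)$ varies subject to Smith's inequality $b(X_\R)\leq b(X_\C)$. One may therefore ask for its mean value when the equations are random.

The usual model is the \emph{Weyl} (or Kostlan) distribution. The coefficients of a form of degree $d$ are independent centered Gaussians, and that of $x^\alpha$ has variance $d!/(\alpha_0!\cdots\alpha_n!)$. In this model the mean number of real roots of a binary form \cite{EK} and the mean Euler characteristic \cite{Bu} are known exactly, and Betti numbers in large degree were studied by Gayet and Welschinger \cite{GW}. Lerario \cite{Le} kept the degree equal to two and let the dimension grow. His theorem says that for one or two independent Weyl quadrics
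\begin{equation}\label{limit}
\lim_{n\to\infty}\frac{\E b(X_\R)}{n}=1.
\end{equation}
For two quadrics, Lerario and Lundberg \cite{LL} later obtained the finer expansion $n+\frac{2}{\sqrt\pi}\sqrt n+O(n^c)$, for every $c>0$.

Both papers start from the spectral sequence of Agrachev and Lerario \cite{AL}, which expresses $b(X_\R)$ through the inertia indices of the forms in the pencil (see \cite{Le2} for another derivation). The indices must then be estimated; in \cite{Le} this uses Wigner's semicircle law. Finally, the mean number of singular forms in the pencil is deduced from the volume of the set of singular symmetric matrices. In \cite{Le} this volume is bounded through a Painlev\'e description of the gap probability, for odd $n$. In \cite{LL} it is computed from the joint density of the eigenvalues and the Mellin transform of the determinant.

In this paper we prove \eqref{limit}, for $n$ of either parity, without any of these tools. Put $N=n+1$, and let $r$ be the number of singular members of a generic real pencil of quadrics in $\RP^n$. Let $X_\R$ be either the first quadric of the pencil or its base locus. We show that
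\begin{equation}\label{plan}
N-r-2\leq b(X_\R)\leq N+r,\qquad\text{and}\qquad \E r\leq\sqrt{2\pi N}
\end{equation}
when the pencil is random. This gives \eqref{limit} with an error $O(\sqrt n)$. By \cite{LL} this is the true order of the error for two quadrics, but we do not recover the constant $2/\sqrt\pi$.

Each inequality in \eqref{plan} comes from one observation. For the first, the nonreal roots of the discriminant split $\R^N$ into small blocks, and changing the sign of a block is a symmetry of $X_\R$. Smith's inequality for these symmetries reduces the problem to counting points in $\RP^1$ or circles in $\RP^3$. For the second, the blow-up of $\RP^n$ along the base locus carries a Morse--Bott function whose critical set consists of two quadrics and $r$ points. For the third, we compare the pencil with the family in which only one row and column of the matrix move. There the eigenvalues are slower by a factor of order $\sqrt N$, and they cross almost every level at most four times.

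Our contribution is the proof, since estimates of the form \eqref{plan} already follow from \cite{Le,LL}, and the upper bound on $b(X_\R)$ is a case of an inequality in \cite{Le3}. Several ingredients are borrowed. The block decomposition is classical \cite{Th}. So is blowing up the base locus of a Lefschetz pencil, which is used for random hypersurfaces in \cite{GW}. Counting the zeros of a polynomial along a Gaussian circle is Kane's method for bounding Gaussian surface area \cite{Ka}. Proposition \ref{density} is, up to the constant, a special case of a theorem of Aizenman, Peled, Schenker, Shamis and Sodin \cite{APSSS}. They too use the randomness of one row and then average over its direction, but their key step is Fourier analytic. We have not seen elsewhere the comparison of the two families, or this use of the sign changes for the lower bound.

Section 2 bounds $\E r$. Section 3 states the two topological inequalities we quote and describes the block decomposition. Section 4 treats one quadric and Section 5 treats two.

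\section{Random quadratic forms and level crossings}

Fix $N=n+1\geq2$. We identify a quadratic form $q(x)=\langle x,Qx\rangle$ on $\R^N$ with its matrix $Q\in\Sym$, and we give $\Sym$ the Euclidean norm $\|Q\|^2=\tr Q^2$. The form is Weyl distributed exactly when $Q$ is a standard Gaussian vector of this Euclidean space. Such a $Q$ is called a GOE matrix. Its law is invariant under orthogonal conjugation, and its eigenvalues are almost surely simple.

Given two forms $q_1,q_2$, set
$$Q(\theta)=Q_1\cos\theta+Q_2\sin\theta .$$
Call the pair \emph{generic} if $Q_1$ and $Q_2$ are invertible and $Q_1^{-1}Q_2$ has $N$ distinct complex eigenvalues $\alpha_1,\dots,\alpha_N$. This is a nonempty Zariski open condition, so it holds almost surely for independent Weyl forms. For a generic pair, let $r$ be the number of real $\alpha_j$. Since
$$\det Q(\theta)=\det Q_1\prod_j(\cos\theta+\alpha_j\sin\theta),$$
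the function $\det Q(\theta)$ has exactly $r$ zeros modulo $\pi$. They are all simple, and they differ from $0$ and $\pi/2$.

In the rest of this section $Q_1,Q_2$ are independent GOE matrices. For an orthogonal projection $\Pi$ of the space $\Sym$, consider the loop
$$M(\theta)=(Q_1-\Pi Q_1)+\Pi Q(\theta),\qquad \theta\in[0,2\pi).$$
Its eigenvalues $\lambda_1(\theta)\leq\dots\leq\lambda_N(\theta)$ are Lipschitz functions of $\theta$. We count their crossings of a level $t$ by
$$C_\Pi(t)=\#\{(j,\theta):\lambda_j(\theta)=t\}.$$
The following lemma is a version of Rice's formula.

\begin{lemma}\label{rice}
Let $\lambda_j$ and $v_j$ be the eigenvalues and unit eigenvectors of a GOE matrix. For every bounded interval $J$,
$$\E\int_J C_\Pi(t)\,dt=2\sqrt{2\pi}\;\E\sum_{\lambda_j\in J}\|\Pi(v_jv_j^T)\|.$$
\end{lemma}

\begin{proof}
The area formula \cite[\S3.2]{Fe} says that $\int_J\#f^{-1}(t)\,dt=\int\mathbf 1_J(f)|f'|$ for a Lipschitz function $f$ on an interval. Hence
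$$\int_JC_\Pi(t)\,dt=\int_0^{2\pi}\sum_j\mathbf 1_J(\lambda_j(\theta))\,|\lambda_j'(\theta)|\,d\theta.$$
Fix $\theta$. The matrices $Q_1-\Pi Q_1$, $\Pi Q(\theta)$ and $\Pi Q'(\theta)$ are independent standard Gaussian vectors in $\ker\Pi$, $\operatorname{im}\Pi$ and $\operatorname{im}\Pi$. So $M(\theta)$ is a GOE matrix, independent of $M'(\theta)=\Pi Q'(\theta)$. Its eigenvalues are almost surely simple, and then
$$\lambda_j'(\theta)=\langle v_j,M'(\theta)v_j\rangle=\tr\big(M'(\theta)\,v_jv_j^T\big),$$
where $v_j$ are its unit eigenvectors. Given $M(\theta)$, this is a centered Gaussian with standard deviation $\|\Pi(v_jv_j^T)\|$, so its mean modulus is $\sqrt{2/\pi}\,\|\Pi(v_jv_j^T)\|$. Integrating over $\theta$ gives the claim.
\end{proof}

We apply the lemma twice, first moving a single row and column.

\begin{proposition}\label{density}
For a GOE matrix of order $N$ and a bounded interval $J$,
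$$\E\,\#\{j:\lambda_j\in J\}\leq\sqrt N\,|J|.$$
\end{proposition}

\begin{proof}
Let $\Pi$ keep the first row and column of a matrix and replace the other entries by zero. Each term in the expansion of
$$\det(M(\theta)-tI)=\prod_j(\lambda_j(\theta)-t)$$
contains at most two entries that depend on $\theta$. This determinant is thus a trigonometric polynomial of degree at most two. If $t$ is not an eigenvalue of $M(0)$, it is not identically zero, so it has at most four zeros counted with multiplicity. A point where $k$ of the Lipschitz functions $\lambda_j$ equal $t$ is a zero of order at least $k$. Therefore $C_\Pi(t)\leq4$ for all but finitely many $t$.

Let $e$ be the first basis vector. For a unit vector $v$, the first row of $vv^T$ has length $|\langle v,e\rangle|$, so $\|\Pi(vv^T)\|\geq|\langle v,e\rangle|$. Lemma \ref{rice} now gives
$$S:=\E\sum_{\lambda_j\in J}|\langle v_j,e\rangle|\leq\frac{4|J|}{2\sqrt{2\pi}}=\sqrt{2/\pi}\,|J|.$$
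By orthogonal invariance, $S$ is the same for every unit vector $e$. Taking a standard Gaussian vector $g\in\R^N$ independent of the matrix, we get
$$\sqrt{2/\pi}\;\E\,\#\{j:\lambda_j\in J\}=\E\sum_{\lambda_j\in J}|\langle v_j,g\rangle|=S\,\E|g|\leq S\sqrt N.\qedhere$$
\end{proof}

\begin{proposition}\label{roots}
For two independent Weyl forms on $\R^N$ we have $\E r\leq\sqrt{2\pi N}$.
\end{proposition}

\begin{proof}
Now let $\Pi$ be the identity, so that $M(\theta)=Q(\theta)$ and $\|\Pi(v_jv_j^T)\|=1$. For a generic pair, $\det Q(\theta)$ has $2r$ simple zeros on $\R/2\pi\Z$. They persist as zeros of $\det(Q(\theta)-tI)$ for small $t$, so $C_\Pi(t)\geq2r$ for such $t$. By Fatou's lemma, Lemma \ref{rice} and Proposition \ref{density},
$$2\,\E r\leq\liminf_{\epsilon\to0^+}\frac1\epsilon\,\E\int_0^\epsilon C_\Pi(t)\,dt\leq2\sqrt{2\pi N}.\qedhere$$
\end{proof}

\section{Involutions and the cohomology of real quadrics}

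Besides the standard exact sequences, we use two classical results.

\smallskip
\noindent\emph{Smith's inequality} \cite[Ch.~III]{Br}. If $\sigma$ is a continuous semialgebraic involution of a compact semialgebraic set $Y$, then its fixed set satisfies $b(Y^\sigma)\leq b(Y)$.

\smallskip
\noindent\emph{The Morse--Bott inequality} \cite{Bo}. Let $h$ be a smooth function on a closed manifold $Z$. Suppose that its critical set $K$ is a disjoint union of closed submanifolds, and that its Hessian is nondegenerate in the directions normal to them. Then $b(Z)\leq b(K)$.

\smallskip
The first of these makes $b$ superadditive under orthogonal sums. We write $P(V)$ for the projectivization of a subspace $V$.

\begin{lemma}\label{smith}
Let $X\subset\RP^n$ be the common zero set of some quadratic forms. If a decomposition $\R^N=U_1\oplus\dots\oplus U_s$ is orthogonal for each of these forms, then
$$b(X)\geq\sum_i b\big(X\cap P(U_i)\big).$$
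\end{lemma}

\begin{proof}
For $s=2$, the map $(u_1,u_2)\mapsto(u_1,-u_2)$ preserves the forms. It therefore acts on $X$, and its fixed set is the disjoint union of $X\cap P(U_1)$ and $X\cap P(U_2)$. Apply Smith's inequality, and then induct on $s$.
\end{proof}

The decomposition we need is part of the normal form of a pencil \cite{Th}. We include its short proof.

\begin{lemma}\label{blocks}
Let $(q_1,q_2)$ be generic and put $m=(N-r)/2$. There is a decomposition $\R^N=V_0\oplus V_1\oplus\dots\oplus V_m$, orthogonal for both forms, in which each $V_k$ with $k\geq1$ is a plane with a complex coordinate $z$ such that
$$q_1=\re(z^2),\qquad q_2=\re(\beta_kz^2),\qquad\beta_k\in\C\setminus\R.$$
\end{lemma}

\begin{proof}
Take a basis $u_1,\dots,u_N$ of $\C^N$ with $Q_2u_j=\alpha_jQ_1u_j$. By symmetry,
$$\alpha_j\,u_i^TQ_1u_j=u_i^TQ_2u_j=\alpha_i\,u_i^TQ_1u_j,$$
so this basis diagonalizes both complexified forms. Moreover $u_j^TQ_1u_j\neq0$, because $Q_1$ is invertible. Let $V_0$ be the span of the real eigenvectors. For each pair $\beta_k,\bar\beta_k$ of nonreal eigenvalues, choose an eigenvector $u$ for $\beta_k$ with $u^TQ_1u=\frac12$, and set $V_k=\{zu+\bar z\bar u:z\in\C\}$.
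\end{proof}

\section{The case of a single quadric}

Here the second form is only auxiliary. Its role is to provide the blocks.

\begin{proposition}\label{one}
Let $(q_1,q_2)$ be generic, and let $F_i=\{q_i=0\}\subset\RP^n$. Then
$$b(F_1)\leq N,\qquad b(F_2)\leq N,\qquad b(F_1)\geq N-r.$$
\end{proposition}

\begin{proof}
In suitable coordinates $F_i$ has the equation $|x|^2=|y|^2$, with $x\in\R^a$, $y\in\R^{N-a}$ and $a\leq N/2$. It is empty if $a=0$. Otherwise it is the sphere bundle $(S^{a-1}\times S^{N-a-1})/\pm$ over $\RP^{a-1}$, and the Gysin sequence gives $b(F_i)\leq2a\leq N$.

On each projective line $P(V_k)$, $1\leq k\leq m$, the equation $\re(z^2)=0$ has two solutions. So Lemma \ref{smith} gives $b(F_1)\geq2m=N-r$.
\end{proof}

\begin{theorem}\label{thmone}
Let $X_\R\subset\RP^n$ be the zero set of a Weyl distributed quadratic form. For every $n\geq1$,
$$\E\,|b(X_\R)-(n+1)|\leq\sqrt{2\pi(n+1)}.$$
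In particular $\E b(X_\R)/n\to1$ as $n\to\infty$.
\end{theorem}

\begin{proof}
Call the form $q_1$, and draw an independent Weyl form $q_2$. By Proposition \ref{one}, $|b(X_\R)-N|\leq r$ almost surely. Now apply Proposition \ref{roots}.
\end{proof}

\begin{remark}
A smooth quadric in $\CP^n$ has total Betti number $n$ or $n+1$. Hence $\E[b(X_\R)/b(X_\C)]\to1$: as observed in \cite{Le}, a random quadric is asymptotically maximal.
\end{remark}

\section{The case of two quadrics}

Let $(q_1,q_2)$ be generic and let $X=F_1\cap F_2$. For the lower bound we take the blocks two at a time.

\begin{proposition}\label{lower}
We have $b(X)\geq N-r-2$.
\end{proposition}

\begin{proof}
We claim that $X\cap P(V_j\oplus V_k)$ consists of two circles whenever $1\leq j<k\leq m$. Since $\beta_k$ is not real, the map $L_k(\zeta)=(\re\zeta,\re(\beta_k\zeta))$ is a real linear isomorphism $\C\to\R^2$. In the coordinates $(z,w)$ of $V_j\oplus V_k$, the equations of $X$ read $L_j(z^2)+L_k(w^2)=0$, that is,
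$$w^2=T(z^2),\qquad T=-L_k^{-1}L_j.$$
A nonzero solution has $z\neq0$, so we may rescale it to have $z=e^{i\phi}$. As $\phi$ increases by $\pi$, the point $T(e^{2i\phi})$ goes once around an ellipse centered at the origin. A continuous square root $w(\phi)$ of it therefore satisfies $w(\phi+\pi)=-w(\phi)$. So the solutions form the two disjoint circles
$$\phi\mapsto[e^{i\phi},w(\phi)],\qquad\phi\mapsto[e^{i\phi},-w(\phi)],\qquad\phi\in\R/\pi\Z,$$
as claimed.

Group $V_1,\dots,V_m$ into $\lfloor m/2\rfloor$ pairs, adding any plane left over to $V_0$. Lemma \ref{smith} gives $b(X)\geq4\lfloor m/2\rfloor\geq2m-2=N-r-2$.
\end{proof}

For the upper bound we pass to the total space of the pencil.

\begin{proposition}\label{upper}
We have $b(X)\leq N+r$.
\end{proposition}

\begin{proof}
Let
$$Z=\{([x],\theta)\in\RP^n\times(\R/\pi\Z):\langle x,Q(\theta)x\rangle=0\}.$$
We show that $b(Z)\leq2N+r$ and that $b(Z)=b(X)+N$.

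At a point of $Z$ with $Q(\theta)x\neq0$, the equation has nonzero derivative in $x$. There $Z$ is smooth and $\theta$ is a submersion. If instead $Q(\theta)x=0$, then $\theta$ is a simple zero of the determinant, so
$$0\neq\tfrac{d}{d\theta}\det Q(\theta)=\tr\big(\adj Q(\theta)\cdot Q'(\theta)\big).$$
Hence $Q(\theta)$ has kernel $\R x$, its adjugate is a multiple of $xx^T$, and the number $c=\langle x,Q'(\theta)x\rangle$ is nonzero. In particular there are exactly $r$ such points. Near each of them, $Z$ is the graph of a function $\theta$ on the affine chart $x+x^\perp$. This function has a critical point at $x$, with the nondegenerate Hessian $-\frac2c\,Q(\theta)|_{x^\perp}$.

Thus $Z$ is a closed $n$-manifold, and the critical points of $\theta\colon Z\to\R/\pi\Z$ are $r$ nondegenerate ones. None lies in the fibers over $0$ and $\pi/2$, which are $F_1$ and $F_2$. So $h=\sin^2\theta$ is a Morse--Bott function on $Z$, and its critical set consists of these two fibers and the $r$ points. By the Morse--Bott inequality and Proposition \ref{one},
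$$b(Z)\leq b(F_1)+b(F_2)+r\leq2N+r.$$

The projection $p\colon Z\to\RP^n$ is a diffeomorphism over the nonempty open set $\RP^n\setminus X$, and $D=p^{-1}(X)$ equals $X\times S^1$. So $p$ induces an isomorphism $H^*(\RP^n,X)\cong H^*(Z,D)$, and the sequences of these two pairs combine into the exact sequence
$$\cdots\to H^k(\RP^n)\to H^k(Z)\oplus H^k(X)\to H^k(D)\to H^{k+1}(\RP^n)\to\cdots.$$
Since $p$ has degree one modulo two, $p^*$ is nonzero on $H^n(\RP^n)$. It is then nonzero on every lower power of the generator of $H^1(\RP^n)$, so it is injective. The sequence therefore breaks into short exact sequences, and
$$b(Z)+b(X)=b(\RP^n)+b(D)=N+2b(X).\qedhere$$
\end{proof}

\begin{theorem}\label{thmtwo}
Let $X_\R\subset\RP^n$ be the common zero set of two independent Weyl distributed quadratic forms. For every $n\geq1$,
$$\E\,|b(X_\R)-(n+1)|\leq2+\sqrt{2\pi(n+1)}.$$
In particular $\E b(X_\R)/n\to1$ as $n\to\infty$.
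\end{theorem}

\begin{proof}
By Propositions \ref{lower} and \ref{upper}, $|b(X_\R)-N|\leq r+2$ almost surely. Now apply Proposition \ref{roots}.
\end{proof}

\begin{remark}
For a smooth intersection of two quadrics in $\CP^n$, the total Betti number is $2n$ if $n$ is even and $2n-2$ if $n$ is odd. So in this case $b(X_\R)/b(X_\C)$ tends to $\frac12$ in $L^1$.
\end{remark}

\end{document}
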